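\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\chid}{\chi_{\mathrm{dim}}}
\newcommand{\chio}{\chi_{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ex}[Tm]{Example}
\numberwithin{equation}{section}


\title[Most incompatible measurements]
{The most incompatible triples of quantum measurements and a Laguerre bound in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81P15, 47A20, 15A45, 26C10}
\keywords{Joint measurability; incompatibility robustness; unbiased measurements; hyperbolic polynomial; quantum steering}

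\begin{document}

\begin{abstract}
The {\em generalised incompatibility robustness} of $k$ quantum measurements is the largest $\eta$ for which the marginals of a single measurement dominate $\eta$ times the given ones. Let $\lambda_{k,n}$ be the largest root of the Laguerre type polynomial $(1-\frac1n\frac{d}{dz})^kz^n$. Numerical work of Designolle and Farkas suggests that $\lambda_{k,n}/k$ is a universal lower bound for the robustness. We prove that any three measurements with $n$ outcomes, in any dimension, have robustness at least $\lambda_{3,n}/3$, with equality if and only if they have a $3$-fold unbiased direct summand. This identifies all the most incompatible triples whenever $n$ is the order of a Hadamard matrix, and gives the sharp asymptotics in $n$.

We also prove, for all $k$ and $d$, that any $k$ measurements on $\mathbb C^d$, with any number of outcomes, have robustness at least $\lambda_{k,d}/k$. The proof rests on the convexity of a hyperbolicity cone. As a consequence, a state of Schmidt number at most $d$ violates a positive steering inequality with $k$ settings by a factor of at most $k/\lambda_{k,d}$.
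\end{abstract}

\maketitle

\section{Introduction}

A {\em measurement} on a Hilbert space $H$ is a finite family $A=(A_a)_{a\in I}$ of positive operators whose sum is the identity. The elements of $I$ are its {\em outcomes}, and $A$ is {\em projective} if every $A_a$ is a projection. All Hilbert spaces below are nonzero and finite dimensional, and scalars are identified with multiples of the identity.

Let $\bA=(A^1,\dots,A^k)$ be a tuple of measurements on $H$ with outcome sets $I_1,\dots,I_k$. The {\em marginals} of a measurement $G$ with outcome set $I_1\times\dots\times I_k$ are the operators
\[
G^x_a:=\sum_{j\,:\,j_x=a}G_j,\qquad 1\leq x\leq k,\quad a\in I_x.
\]
The tuple $\bA$ is {\em compatible} if $G^x_a=A^x_a$ for some such $G$ and all $x,a$; see \cite{HMZ} for a survey. The following quantity measures how much noise, of an arbitrary kind, is needed to make $\bA$ compatible.

\begin{Dn}\label{Dn:eta}
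The {\em generalised incompatibility robustness} $\eta(\bA)$ is the largest number $\eta$ for which there is a measurement $G$ on $H$, with outcome set $I_1\times\dots\times I_k$, such that
\[
G^x_a\geq\eta A^x_a\quad\text{for all } x \text{ and } a.
\]
\end{Dn}

Thus $\eta(\bA)=1$ for compatible tuples, and smaller values indicate stronger incompatibility. In looking for the most incompatible tuples one fixes either the dimension or the number of outcomes. We write $\chid(k,d)$ for the infimum of $\eta$ over all $k$-tuples of measurements on $\mathbb C^d$, and $\chio(k,n)$ for its infimum over all $k$-tuples of measurements with $n$ outcomes, in all dimensions.

In \cite{DFK}, Designolle, Farkas and Kaniewski proved that $\chid(2,d)=\frac12(1+1/\sqrt d)$, the value attained by two mutually unbiased bases. The same formula gives $\chio(2,n)$; see \cite{TFRBK}. For two outcomes the extremal tuples come from anticommuting observables, and $\chio(k,2)=\frac12(1+1/\sqrt k)$; see \cite{PSS,BN,Des25}. The bound for pairs was turned in \cite{GHDS} into a test for the dimension of an entangled state, and extending that test to more settings calls for lower bounds on $\chid(k,d)$. Such bounds have been obtained from approximate cloning and by iterating the bound for pairs \cite{DFK,Des22}, and more recently from a sum-of-squares hierarchy \cite{Des25}.

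In \cite{DF}, Designolle and Farkas introduced {\em $k$-fold unbiased measurements}, a higher rank version of the bases studied in \cite{Farkas}, and built $3$-fold unbiased triples out of Hadamard matrices and Clifford algebras. The noise threshold attached to $k$-fold unbiased measurements with $n$ outcomes is $\lambda_{k,n}/k$, where $\lambda_{k,n}$ denotes the largest root of
\[
p_{k,n}(z):=\Big(1-\frac1n\frac{d}{dz}\Big)^kz^n .
\]
For $k=2$ and for $n=2$ this is the value quoted above. Designolle and Farkas found numerical evidence that these thresholds describe the limit of the hierarchy of \cite{Des25}, and in particular that their triples with four outcomes are as incompatible as possible.

This leads to two questions. Are $3$-fold unbiased measurements the most incompatible triples? And is $\lambda_{k,d}/k$ a lower bound for the robustness of any $k$ measurements in dimension $d$?

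We answer both questions affirmatively. For triples, we prove that for every $n\geq2$
\[
\chio(3,n)\geq\frac{\lambda_{3,n}}{3}=\frac13+\frac{2}{3\sqrt n}\cos\Big(\frac13\arccos\frac1{\sqrt n}\Big),
\]
and that a triple attains this value exactly when it has a $3$-fold unbiased direct summand (Theorems \ref{Tm:triples} and \ref{Tm:equality}). Hence equality holds whenever there is a Hadamard matrix of order $n$. For example, $\chio(3,4)=\frac13(1+\cos\frac\pi9)$. In the proof we dilate to projective measurements and write down a measurement $G$ for which $G^x_a-\frac13\lambda_{3,n}A^x_a$ is an explicit sum of squares. In the case of equality these squares vanish on a reducing subspace, and their vanishing is the definition of $3$-fold unbiasedness.

For the second question, we prove that
\[
\chid(k,d)\geq\frac{\lambda_{k,d}}{k}\qquad\text{for all } k \text{ and } d
\]
(Theorem \ref{Tm:dim}). Here no $G$ is constructed. We attach to each feasible point of the dual problem a point of a certain hyperbolicity cone, using the expected determinant formula of Marcus, Spielman and Srivastava \cite{MSS}. This cone no longer depends on the measurements. It is unitarily invariant, and it is convex by a theorem of G\aa rding \cite{Garding}, so averaging over the unitary group leaves only the polynomial $p_{k,d}$.

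We do not prove the inequality $\chio(k,n)\geq\lambda_{k,n}/k$ when $k\geq4$ and $n\geq3$. In the last section we prove, for all $k$ and $n$, the norm inequality for sums of projections that it would imply. There we also derive the consequences of our results for steering.

\section{Incompatibility robustness}

We begin with two standard facts; compare \cite{DFK}.

\begin{Pn}\label{Pn:monotone}
Let $\bA$ and $\bB$ be $k$-tuples of measurements. Then $\eta(\bA)\geq\eta(\bB)$ in each of the following cases:
\begin{enumerate}[(i)]
\item there is an isometry $V$ such that $A^x_a=V^*B^x_aV$ for all $x,a$;
\item there are maps $\pi_x$ between the outcome sets such that $A^x_a=\sum_{\pi_x(b)=a}B^x_b$ for all $x,a$.
\end{enumerate}
Every tuple with $n$ outcomes arises as in (i) from a tuple of projective measurements with $n$ outcomes. Every tuple arises as in (ii) from a tuple in which all the operators have rank one.
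\end{Pn}

\begin{proof}
For the inequality, compress an optimal $G$ for $\bB$ by $V$, or merge its outcomes according to $\pi_1\times\dots\times\pi_k$.

Suppose that $\bA$ has $n$ outcomes, and define isometries $V_x:H\to H\otimes\mathbb C^n$ by $V_x\xi=\sum_a(A^x_a)^{1/2}\xi\otimes e_a$. Choose unitaries $U_x$ on $H\otimes\mathbb C^n$ with $U_xV_1=V_x$. The projections $B^x_a=U_x^*(1\otimes e_ae_a^*)U_x$ then satisfy (i) with $V=V_1$. For the last assertion, diagonalize each $A^x_a$.
\end{proof}

\begin{Dn}
A {\em witness} for $\bA$ is a pair $(N,X)$ consisting of positive operators $N$ and $X^x_a$ on $H$ such that
\[
\sum_{x=1}^kX^x_{j_x}\leq N~~\text{ for all } j\in I_1\times\dots\times I_k,\qquad\sum_{x,a}\tr(X^x_aA^x_a)=1.
\]
\end{Dn}

\begin{Pn}\label{Pn:dual}
The minimum of $\tr N$ over all witnesses for $\bA$ exists and equals $\eta(\bA)$.
\end{Pn}

\begin{proof}
For every witness, every measurement $G$ with outcome set $I_1\times\dots\times I_k$ and every $\eta\in\mathbb R$ we have
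\begin{equation}\label{eq:gap}
\tr N-\eta=\sum_j\tr\Big(\Big(N-\sum_xX^x_{j_x}\Big)G_j\Big)+\sum_{x,a}\tr\big(X^x_a(G^x_a-\eta A^x_a)\big).
\end{equation}
Thus minimizing $\tr N$ over witnesses is the semidefinite program dual to the one in Definition \ref{Dn:eta}. The latter is bounded by $1$, and it is strictly feasible: take $\eta=0$ and all the $G_j$ equal. By Slater's theorem the two values agree and the dual value is attained.
\end{proof}

\begin{Rk}\label{Rk:Laguerre}
Put $m=\min(k,n)$ and $\alpha=|n-k|$. Expanding the definition shows that $p_{k,n}(z)$ is a constant multiple of $z^{n-m}L_m^{(\alpha)}(nz)$, where $L_m^{(\alpha)}$ is the generalized Laguerre polynomial. Its roots are therefore real, and $n\lambda_{k,n}$ is the largest eigenvalue of the Jacobi matrix with diagonal entries $2i+\alpha+1$ $(0\leq i<m)$ and off-diagonal entries $\sqrt{i(i+\alpha)}$ $(1\leq i<m)$. Estimating this eigenvalue from above by row sums, and from below by a vector that is constant on the last $\lfloor\sqrt m\rfloor$ coordinates and zero elsewhere, gives
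\[
\frac{\lambda_{k,n}}{k}=\frac1k+\frac1n+\frac{2+o(1)}{\sqrt{kn}}\qquad\text{as }\min(k,n)\to\infty .
\]
\end{Rk}

\section{Measurements in a fixed dimension}

Throughout this section $k$ and $d$ are fixed. We first construct a convex cone that depends only on these two numbers, and then show that every witness produces a point in it. All random variables in this paper take finitely many values.

\subsection{A hyperbolic polynomial}
A real homogeneous polynomial $h$ on a finite dimensional real vector space $\mathcal W$ is {\em hyperbolic} with respect to $e\in\mathcal W$ if $h(e)\neq0$ and, for every $w\in\mathcal W$, all roots of $s\mapsto h(w+se)$ are real. G\aa rding's theorem \cite{Garding} asserts that in this case
\[
\Lambda:=\{w\in\mathcal W: h(w+se)\neq0\text{ for all } s>0\}
\]
is a closed convex cone.

Let $\mathcal W$ be the space of triples $w=(N,c,L)$, where $N$ is a self-adjoint $d\times d$ matrix, $c\in\mathbb R^k$, and $L=(L_1,\dots,L_k)$ is a tuple of self-adjoint $d\times d$ matrices. Set $e:=(1,(1,\dots,1),0)$ and
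\[
h(N,c,L):=\prod_{x=1}^k\Big(c_x-\frac{\partial}{\partial z_x}\Big)\det\Big(N+\sum_{x=1}^kz_xL_x^2\Big)\bigg|_{z=0}.
\]
The proof of the next proposition is the usual argument for preservation of stability, as in \cite{LS,MSS}.

\begin{Pn}\label{Pn:hyperbolic}
The polynomial $h$ is hyperbolic with respect to $e$.
\end{Pn}

\begin{proof}
The determinant is real for real $z$, so $h$ is a real polynomial, and $h(e)=1$. For $T\subseteq\{1,\dots,k\}$, the coefficient of $\prod_{x\in T}z_x$ in the determinant is zero or homogeneous of degree $d+|T|$ in $(N,L)$. In $h$ it is multiplied by $\pm\prod_{x\notin T}c_x$. Hence $h$ is homogeneous of degree $d+k$.

Fix $w\in\mathcal W$ and $s\in\mathbb C$ with $\operatorname{Im}s>0$, and let $\mathbb H$ be the closed upper half-plane. Define
\[
F_0(z)=\det\Big(N+s+\sum_xz_xL_x^2\Big),\qquad F_x=\Big(c_x+s-\frac{\partial}{\partial z_x}\Big)F_{x-1}.
\]
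For $z\in\mathbb H^k$ the matrix in $F_0$ has positive definite imaginary part, so $F_0$ has no zeros in $\mathbb H^k$. Suppose that the same is true of $F_{x-1}$. Fix all the variables except $z_x$ in $\mathbb H$. The roots $\zeta_i$ of the resulting polynomial in $z_x$, if there are any, lie in the open lower half-plane. Therefore
\[
\frac{F_x}{F_{x-1}}=c_x+s-\sum_i\frac1{z_x-\zeta_i}
\]
has positive imaginary part for $z_x\in\mathbb H$, and $F_x$ has no zeros in $\mathbb H^k$ either. By induction $h(w+se)=F_k(0)\neq0$. Since $s\mapsto h(w+se)$ has real coefficients, all its roots are real.
\end{proof}

The link between $h$ and witnesses is the following identity of Marcus, Spielman and Srivastava \cite[Section 4]{MSS}. We include its short proof.

\begin{La}\label{La:MSS}
Let $N$ be a $d\times d$ matrix, let $\xi_1,\dots,\xi_k$ be independent random vectors in $\mathbb C^d$, and let $B_x=\E\,\xi_x\xi_x^*$. Then
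\[
\E\det\Big(N-\sum_x\xi_x\xi_x^*\Big)=\prod_x\Big(1-\frac{\partial}{\partial z_x}\Big)\det\Big(N+\sum_xz_xB_x\Big)\bigg|_{z=0}.
\]
\end{La}

\begin{proof}
For every matrix $M$ and vector $\xi$ we have $\det(M-\xi\xi^*)=\det M-\tr(\adj(M)\xi\xi^*)$. Consequently
\[
\E\det(M-\xi_x\xi_x^*)=\det M-\tr(\adj(M)B_x)=\Big(1-\frac{\partial}{\partial z_x}\Big)\det(M+z_xB_x)\Big|_{z_x=0}.
\]
Apply this to $\xi_1,\dots,\xi_k$ in turn.
\end{proof}

\subsection{The lower bound}

\begin{Tm}\label{Tm:dim}
Let $\bA$ be a $k$-tuple of measurements on a space of dimension at most $d$. Then $\eta(\bA)\geq\lambda_{k,d}/k$.
\end{Tm}

\begin{proof}
A tuple on a subspace of $\mathbb C^d$ is the compression of a tuple on $\mathbb C^d$. By Proposition \ref{Pn:monotone} we may therefore assume that $H=\mathbb C^d$ and that $A^x_a=v_{x,a}v_{x,a}^*$ for some vectors $v_{x,a}$. Let $(N,X)$ be a witness. By Proposition \ref{Pn:dual} it suffices to show that $\tr N\geq\lambda_{k,d}/k$. Set
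\[
s_{x,a}:=\langle X^x_av_{x,a},v_{x,a}\rangle,\qquad c_x:=\sum_as_{x,a},\qquad L_x:=\Big(\sum_aX^x_aA^x_aX^x_a\Big)^{1/2},
\]
so that $\sum_xc_x=1$. For a fixed $x$, let $U$ and $V$ be the matrices whose columns are the vectors $X^x_av_{x,a}$ and $v_{x,a}$, respectively. Then $UU^*=L_x^2$ and $VV^*=1$. Writing $\|\cdot\|_1$ for the trace norm, we get
\begin{equation}\label{eq:traceL}
c_x=\tr(UV^*)\leq\|U\|_1\|V\|=\tr L_x .
\end{equation}

We claim that $w:=(N,c,L)$ belongs to $\Lambda$. Define independent random vectors as follows. If $c_x=0$, let $\xi_x=0$. Otherwise, for each $a$ with $s_{x,a}>0$, let
\[
\xi_x=s_{x,a}^{-1/2}X^x_av_{x,a}\quad\text{with probability } s_{x,a}/c_x .
\]
Since $s_{x,a}=0$ forces $X^x_av_{x,a}=0$, in both cases $c_x\,\E\,\xi_x\xi_x^*=L_x^2$. When the outcome $a$ is drawn, the Cauchy--Schwarz inequality for the form defined by $X^x_a$ gives $\xi_x\xi_x^*\leq X^x_a$. Hence we always have $\sum_x\xi_x\xi_x^*\leq N$. For $s>0$, Lemma \ref{La:MSS} now yields
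\[
h(w+se)=\prod_x(c_x+s)\cdot\E\det\Big(N+s-\sum_x\frac{c_x}{c_x+s}\,\xi_x\xi_x^*\Big).
\]
Every matrix on the right is positive definite, so $h(w+se)>0$. This proves the claim.

Both $h$ and $e$ are invariant under conjugation of $N,L_1,\dots,L_k$ by a common unitary, and under permutations of the pairs $(c_x,L_x)$. Thus $\Lambda$ is invariant as well. It is closed and convex by Proposition \ref{Pn:hyperbolic} and G\aa rding's theorem, so it contains the average of $w$ over these two groups. This average is
\[
\overline w=\big(\nu,(\tfrac1k,\dots,\tfrac1k),(\ell,\dots,\ell)\big),\qquad\nu=\frac{\tr N}{d},\qquad\ell=\frac1{kd}\sum_x\tr L_x,
\]
and $\ell\geq1/(kd)$ by \eqref{eq:traceL}.

For $s>0$ put $\gamma=\frac1k+s$ and $b=d\ell^2/\gamma$. Then
\[
0\neq h(\overline w+se)=\Big(\gamma-\ell^2\frac{\partial}{\partial y}\Big)^ky^d\Big|_{y=\nu+s}=\gamma^kb^d\,p_{k,d}\Big(\frac{\nu+s}{b}\Big).
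\]
So the continuous function $s\mapsto(\nu+s)(\frac1k+s)/(d\ell^2)$, which tends to infinity with $s$, omits the value $\lambda_{k,d}$ on $(0,\infty)$. Its value at $0$ is therefore at least $\lambda_{k,d}$, and we conclude that
\[
\tr N=d\nu\geq kd^2\ell^2\lambda_{k,d}\geq\frac{\lambda_{k,d}}{k}.\qedhere
\]
\end{proof}

\begin{Rk}
Theorem \ref{Tm:dim} is sharp for $k=2$, where it recovers the theorem of \cite{DFK}, and for $(k,d)=(3,2)$. It is not sharp in general. Indeed, the cloning bound $\frac{2k+d-1}{k(d+1)}$ (see \cite{Des22}) is larger when $k$ is much larger than $d$. In the opposite range, the cloning bound exceeds the trivial bound $1/k$ by less than $2/d$, whereas by Remark \ref{Rk:Laguerre} ours exceeds it by $(2+o(1))/\sqrt{kd}$ when $k\to\infty$ and $k/d\to0$.
\end{Rk}

\section{Triples of measurements}

We now let the dimension be arbitrary and fix the number $n\geq2$ of outcomes. In this section we write
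\[
t=\frac1n,\qquad\lambda=\lambda_{3,n},\qquad\mu=\lambda-1,\qquad\delta=\mu^2-t,\qquad\theta=\mu^2+2\mu t+t .
\]
Since $p_{3,n}(z)=z^{n-3}\big((z-1)^3-3t(z-1)-2t^2\big)$, the number $\mu$ is the largest root of $y^3-3ty-2t^2$, namely $\mu=2\sqrt t\cos(\frac13\arccos\sqrt t)$. In particular,
\begin{equation}\label{eq:mu}
\sqrt t<\mu<2,\qquad\delta>0,\qquad\mu\delta=2t(\mu+t).
\end{equation}

\subsection{The lower bound}
Our measurement $G$ is a positive polynomial in the given projections, as in \cite{DSFB,DFK,Des25}. It is built from the polynomials
\begin{gather*}
u(z)=z+\mu-1,\qquad m(z)=(z-1)^2-t,\qquad\omega(z)=z\,m(z),\\
r(z)=z\,u(z)+\delta,\qquad f(z)=r(z)-\frac{\omega(z)}{2\lambda},\qquad q(z)=\delta\,r(z)+\lambda z\,u(z)^2 .
\end{gather*}
We will evaluate them at a sum $P+Q$ of two independent random projections with scalar means. Polynomials of degree at most three in $P+Q$ then have scalar means too, but the mean of $PQPQ$ need not be scalar. The point of the next lemma is that the square of the cubic $f$ is dominated on $[0,2]$ by another cubic.

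\begin{La}\label{La:poly}
We have
\[
(\lambda-z)\,r+\omega=\lambda\delta\qquad\text{and}\qquad q-f^2=\frac{z(4\lambda-z)}{4\lambda^2}\,m^2 .
\]
In particular, $q\geq f^2$ on $[0,2]$.
\end{La}

\begin{proof}
Expanding gives $r-m=\lambda u$. Hence $(\lambda-z)r+\omega=\lambda r-z(r-m)=\lambda(r-zu)=\lambda\delta$. Next, $r^2-q=zu(r-\lambda u)=\omega u$, and so
\[
q-f^2=-\omega u+\frac{r\omega}{\lambda}-\frac{\omega^2}{4\lambda^2}=\frac{\omega m}{\lambda}-\frac{\omega^2}{4\lambda^2}=\frac{z(4\lambda-z)}{4\lambda^2}\,m^2.\qedhere
\]
\end{proof}

Let $P$ and $Q$ be projections and $S=P+Q$. From $(S-1)P=QP$ and $(S-1)Q=PQ$ we obtain
\begin{equation}\label{eq:PQ}
\begin{split}
r(S)&=\delta+\mu S+PQ+QP,\\
\omega(S)&=PQP+QPQ-tS,\\
S\,u(S)^2&=(\mu+P)Q(\mu+P)+(\mu+Q)P(\mu+Q).
\end{split}
\end{equation}

\begin{La}\label{La:means}
Let $P$ be a projection, and let $Q$ be a random projection with $\E Q=t$. Then, with $\beta:=\delta(\delta+\mu t)+\lambda t\mu^2>0$,
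\begin{align}
\E\,r(P+Q)&=\lambda(\mu+t)P+(\delta+\mu t)(1-P),\label{eq:Er}\\
\E\,q(P+Q)&=\lambda^2\theta P+\beta(1-P)+\lambda\,\E\big[(Q-t)P(Q-t)\big].\label{eq:Eq}
\end{align}
If $P$ is also random, independent of $Q$, and $\E P=t$, then
\begin{equation}\label{eq:full}
\E f(P+Q)=\lambda\delta\qquad\text{and}\qquad\E\,q(P+Q)=\lambda(\delta^2+2t\theta).
\end{equation}
\end{La}

\begin{proof}
By \eqref{eq:PQ} we have $\E\,r(P+Q)=\delta+\mu t+(\mu+2t)P$. This is \eqref{eq:Er}, because $\delta+\mu t+\mu+2t=\lambda(\mu+t)$. Writing $\mu+Q=(\mu+t)+(Q-t)$, we also find that
\[
\E\big[S\,u(S)^2\big]=t(\mu+P)^2+(\mu+t)^2P+\E\big[(Q-t)P(Q-t)\big].
\]
As $(\mu+P)^2=\lambda^2P+\mu^2(1-P)$, the coefficient of $1-P$ in $\E\,q(P+Q)$ is $\beta$. Since $\delta+\mu+t=\lambda\mu$, the coefficient of $P$ is
\[
\lambda\big((\mu+t)(\delta+\mu+t)+\lambda^2t\big)=\lambda^2\big(\mu(\mu+t)+\lambda t\big)=\lambda^2\theta .
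\]
This proves \eqref{eq:Eq}.

Now let $P$ be random. Then $\E\,PQP=\E\,QPQ=t^2$, so $\E\,\omega(S)=0$. By \eqref{eq:mu}, $\E\,r(S)=\delta+2t(\mu+t)=\lambda\delta$. Finally $\E(\mu+P)^2=\E(\mu+Q)^2=\theta$, so $\E[S\,u(S)^2]=2t\theta$. These three formulas give \eqref{eq:full}.
\end{proof}

\begin{Tm}\label{Tm:triples}
Let $\bA$ be a triple of measurements with $n$ outcomes. Then $\eta(\bA)\geq\lambda_{3,n}/3$.
\end{Tm}

\begin{proof}
By Proposition \ref{Pn:monotone} it is enough to treat projective measurements $(P^x_a)_{a=1}^n$, $x=1,2,3$. Choose $j\in\{1,\dots,n\}^3$ uniformly at random and put $\Pi_x=P^x_{j_x}$. These are independent random projections with mean $t$. For $\{x,y,y'\}=\{1,2,3\}$ write $f_x=f(\Pi_y+\Pi_{y'})$ and $q_x=q(\Pi_y+\Pi_{y'})$; these operators do not depend on $j_x$. Define
\begin{equation}\label{eq:G}
G_j:=\frac{t^3}{Z}\sum_{x=1}^3\Big(f_x\Pi_xf_x+t\,(q_x-f_x^2)\Big),\qquad Z:=3t\lambda(\delta^2+2t\theta).
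\end{equation}
By Lemma \ref{La:poly} all the terms are positive. The average of the $x$-th summand over $j_x$ is $tq_x$, so \eqref{eq:full} gives $\sum_jG_j=1$. Thus $G$ is a measurement.

Fix $x$ and $a$, and let $P=P^x_a$. Then $\frac ZtG^x_a$ is the conditional mean of the sum in \eqref{eq:G} given $j_x=a$. Since $\E f_x=\lambda\delta$, the $x$-th summand contributes
\[
\lambda^2\delta^2P+\E\big[(f_x-\lambda\delta)P(f_x-\lambda\delta)\big]+t\,\E\big[q_x-f_x^2\big].
\]
The other two summands together contribute $t\sum_{y\neq x}\E\,q(P+\Pi_y)$, which is given by \eqref{eq:Eq}. The multiples of $P$ add up to $\lambda^2(\delta^2+2t\theta)P=\frac Zt\cdot\frac\lambda3P$, and therefore
\begin{equation}\label{eq:SOS}
\begin{split}
\frac Zt\Big(G^x_a-\frac\lambda3P\Big)={}&2t\beta(1-P)+t\lambda\sum_{y\neq x}\E\big[(\Pi_y-t)P(\Pi_y-t)\big]\\
&+\E\big[(f_x-\lambda\delta)P(f_x-\lambda\delta)\big]+t\,\E\big[q_x-f_x^2\big].
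\end{split}
\end{equation}
The right-hand side is positive, so $G^x_a\geq\frac\lambda3P^x_a$.
\end{proof}

\subsection{The case of equality}
We use the notion of \cite{Farkas,DF} in the following form.

\begin{Dn}\label{Dn:3UM}
Three projective measurements with $n$ outcomes are {\em $3$-fold unbiased} if
\[
PQP=\frac1nP\qquad\text{and}\qquad P(QQ'+Q'Q)P=\frac{2}{n^2}P
\]
whenever the projections $P,Q,Q'$ are taken one from each measurement, in any order.
\end{Dn}

The next proposition and example are due to Designolle and Farkas \cite{DF}. We verify them here so that the argument is self-contained.

\begin{Pn}\label{Pn:3UM}
If $\bA$ is $3$-fold unbiased, then $\sum_xA^x_{j_x}\leq\lambda$ for all $j$, and $\eta(\bA)\leq\lambda/3$.
\end{Pn}

\begin{proof}
Take $P,Q,Q'$ as in Definition \ref{Dn:3UM} and let $S=Q+Q'$. By \eqref{eq:PQ} we have $\omega(S)=0$, so $S\leq1+\sqrt t<\lambda$. By Lemma \ref{La:poly}, the positive operator $R=(\lambda-S)^{-1}$ equals $r(S)/(\lambda\delta)$. Now \eqref{eq:PQ} and \eqref{eq:mu} give $Pr(S)P=(\delta+2\mu t+2t^2)P=\lambda\delta P$, that is, $PRP=P$. Hence $\|R^{1/2}PR^{1/2}\|\leq1$, which means that $P\leq\lambda-S$. It follows that $N=\lambda/(3\dim H)$ and $X^x_a=A^x_a/(3\dim H)$ form a witness, and $\tr N=\lambda/3$.
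\end{proof}

\begin{Ex}\label{Ex:Hadamard}
Let $(h_{ia})$ be a real Hadamard matrix of order $n$, and let $\gamma_1,\dots,\gamma_n$ be anticommuting self-adjoint unitaries on a space $K$. Define isometries from $K$ to $\mathbb C^n\otimes K$ by
\[
U_a=e_a\otimes1,\qquad V_b=\frac1{\sqrt n}\sum_ih_{ib}\,e_i\otimes1,\qquad W_c=\frac1{\sqrt n}\sum_ih_{ic}\,e_i\otimes\gamma_i .
\]
The range projections of each family form a projective measurement. Each of the operators
\[
U_a^*V_b=\frac{h_{ab}}{\sqrt n},\qquad V_b^*W_c=\frac1n\sum_ih_{ib}h_{ic}\gamma_i,\qquad W_c^*U_a=\frac{h_{ac}}{\sqrt n}\gamma_a
\]
is $n^{-1/2}$ times a unitary, which gives the first relation in Definition \ref{Dn:3UM}. Their product has real part $n^{-2}$, since $\gamma_i\gamma_a$ is skew-adjoint for $i\neq a$. The cyclic permutations of this product are unitarily equivalent to it, so they have the same real part. This gives the second relation, and the three measurements are $3$-fold unbiased.
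\end{Ex}

By Theorem \ref{Tm:triples} and Proposition \ref{Pn:3UM}, every $3$-fold unbiased triple is a most incompatible triple. The identity \eqref{eq:SOS} also yields a converse, in which the measurements are not assumed to be projective.

\begin{Tm}\label{Tm:equality}
Let $\bA$ be a triple of measurements with $n$ outcomes on $H$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\eta(\bA)=\lambda_{3,n}/3$;
\item some nonzero subspace of $H$ reduces every $A^x_a$, and the restriction of $\bA$ to it is a $3$-fold unbiased triple of projective measurements.
\end{enumerate}
\end{Tm}

\begin{proof}
(ii) $\implies$ (i). The restriction is a compression of $\bA$, so $\eta(\bA)\leq\lambda/3$ by Propositions \ref{Pn:monotone} and \ref{Pn:3UM}. Theorem \ref{Tm:triples} gives the reverse inequality.

(i) $\implies$ (ii). Dilate $\bA$ to projective measurements $(P^x_a)$ on a space $K\supseteq H$, and keep the notation of the proof of Theorem \ref{Tm:triples}. By Proposition \ref{Pn:dual} there is a witness $(N,X)$ for $\bA$ with $\tr N=\lambda/3$. Extended by zero on $K\ominus H$, it is a witness for the dilation.

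Apply \eqref{eq:gap} with $\eta=\lambda/3$ and with the measurement \eqref{eq:G}. The left-hand side is zero and all the terms on the right are nonnegative, so they all vanish. Recall that if $Y\geq0$ and $\tr(YTT^*)=0$, then $YT=0$. Writing $X_x=X^x_{j_x}$, we thus obtain from \eqref{eq:SOS} that, for all $j$ and all $x\neq y$,
\begin{equation}\label{eq:zero1}
X_x=X_x\Pi_x,\qquad X_x(\Pi_y-t)\Pi_x=0,\qquad X_x(f_x-\lambda\delta)\Pi_x=0,
\end{equation}
and from \eqref{eq:G} that
\begin{equation}\label{eq:zero2}
(N-X_1-X_2-X_3)f_x\Pi_x=0 .
\end{equation}
Let $M_x=\sum_aX^x_a$, so that $\E X_x=tM_x$. The first relation in \eqref{eq:zero1} shows that $M_xP^x_a=X^x_a=P^x_aM_x$.

The first two relations in \eqref{eq:zero1}, together with \eqref{eq:PQ}, give $X_2\,\omega(\Pi_2+\Pi_3)=0$. Thus $X_2f_1=X_2\,r(\Pi_2+\Pi_3)$, and by \eqref{eq:Er} and \eqref{eq:mu},
\[
\E[X_2f_1]=\lambda(\mu+t)\,tM_2=\lambda\delta\,\frac\mu2M_2 .
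\]
The same holds with $X_3$ and $M_3$ in place of $X_2$ and $M_2$. Take the mean of \eqref{eq:zero2} with $x=1$ and divide by $t\lambda\delta$. By independence, the result is
\[
N=M_1+\frac\mu2(M_2+M_3).
\]
The analogous equations hold for $x=2$ and $x=3$. Since $\mu\neq2$, they force $M_1=M_2=M_3=N/\lambda$.

It follows that $N$ commutes with every $P^x_a$. Its range $H_0$ is thus a nonzero subspace of $H$ that reduces every $P^x_a$. Hence $H_0$ reduces every $A^x_a$, and $A^x_a=P^x_a$ on $H_0$. On this subspace $N$ is invertible and $X_x=N\Pi_x/\lambda$, so that \eqref{eq:zero1} becomes
\[
\Pi_x\Pi_y\Pi_x=t\,\Pi_x\qquad\text{and}\qquad\Pi_xf_x\Pi_x=\lambda\delta\,\Pi_x .
\]
Let $\{x,y,y'\}=\{1,2,3\}$. By the first equation and \eqref{eq:PQ}, we have $f_x=r(\Pi_y+\Pi_{y'})$ on $H_0$. The second equation therefore reads
\[
\Pi_x(\Pi_y\Pi_{y'}+\Pi_{y'}\Pi_y)\Pi_x=(\lambda\delta-\delta-2\mu t)\,\Pi_x=2t^2\,\Pi_x,
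\]
and the restriction of $\bA$ to $H_0$ is $3$-fold unbiased.
\end{proof}

\begin{Cy}\label{Cy:value}
If there is a real Hadamard matrix of order $n\geq 2$, then $\chio(3,n)=\lambda_{3,n}/3$. As $n\to\infty$ through all integers,
\[
\chio(3,n)=\frac13+\frac{1+o(1)}{\sqrt{3n}} .
\]
\end{Cy}

\begin{proof}
The first assertion follows from Theorem \ref{Tm:triples}, Proposition \ref{Pn:3UM} and Example \ref{Ex:Hadamard}. For the second, let $n'$ be the largest order of a Hadamard matrix with $n'\leq n$. Adding zero operators to a measurement does not increase $\eta$, by Proposition \ref{Pn:monotone} (ii). Hence
\[
\lambda_{3,n}/3\leq\chio(3,n)\leq\lambda_{3,n'}/3 .
\]
There is a Hadamard matrix of order $p+1$ for every prime $p\equiv3\pmod4$ \cite{Paley}, so $n'/n\to1$ by the prime number theorem for arithmetic progressions. It remains to note that $\lambda_{3,n}-1\sim\sqrt{3/n}$.
\end{proof}

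\section{Sums of projections and steering}

Let $\bA$ be a $k$-tuple of projective measurements. The witness used in the proof of Proposition \ref{Pn:3UM} gives the familiar estimate
\[
\eta(\bA)\leq\frac1k\max_j\Big\|\sum_xA^x_{j_x}\Big\|;
\]
compare \cite{DSFB,DFK}. We next show that for measurements with $n$ outcomes this estimate never goes below $\lambda_{k,n}/k$, whatever $k$ and the dimension are. The recursion in the proof is modelled on the one for matching polynomials \cite{HL}, with Jensen's inequality replacing an identity.

\begin{Tm}\label{Tm:sums}
Let $(P^x_a)_{a=1}^n$, $1\leq x\leq k$, be projective measurements on $H$. Then there is $j\in\{1,\dots,n\}^k$ such that
\[
\big\|P^1_{j_1}+\dots+P^k_{j_k}\big\|\geq\lambda_{k,n}.
\]
\end{Tm}

\begin{proof}
Let $z$ be any number larger than all of these norms. It suffices to show that $p_{k,n}(z)>0$. Abbreviate $p_l=p_{l,n}$. Commuting $z\frac{d}{dz}$ past $(1-\frac1n\frac{d}{dz})^l$ gives the second of the identities
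\begin{equation}\label{eq:rec}
p_l=p_{l-1}-\tfrac1np_{l-1}',\qquad zp_l'=np_l+\tfrac lnp_{l-1}' .
\end{equation}
Choose $j$ uniformly at random, put $\Pi_x=P^x_{j_x}$, and let $\tau$ be the normalized trace. For $T\subseteq\{1,\dots,k\}$ define
\[
R_T=\Big(z-\sum_{x\in T}\Pi_x\Big)^{-1},\qquad g_T=\E\,\tau(R_T).
\]
We prove by induction on $l=|T|$ that
\[
p_l(z)>0\qquad\text{and}\qquad g_T\geq\rho_l:=\frac{p_l'(z)}{np_l(z)} .
\]
For $l=0$ we have $p_0(z)=z^n>0$ and $g_\emptyset=\rho_0=1/z$.

Let $l\geq1$ and $x\in T$, and put $Q=\Pi_xR_{T\setminus\{x\}}\Pi_x$. Since $R_{T\setminus\{x\}}^{-1}-\Pi_x$ is positive definite, we have $\|Q\|<1$. The Neumann series then gives $\Pi_xR_T\Pi_x=\varphi(Q)$, where $\varphi(s)=s/(1-s)$ is convex and increasing on $(-\infty,1)$. The functional $Y\mapsto n\,\E\,\tau(\Pi_xY\Pi_x)$ is a state on the algebra of random operators, and by independence its value at $Q$ is $g_{T\setminus\{x\}}$. Hence $\rho_{l-1}\leq g_{T\setminus\{x\}}<1$, and by Jensen's inequality
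\[
n\,\E\,\tau(\Pi_xR_T)\geq\varphi(g_{T\setminus\{x\}})\geq\varphi(\rho_{l-1}).
\]
By \eqref{eq:rec}, $p_l(z)=(1-\rho_{l-1})\,p_{l-1}(z)>0$. Since $zR_T=1+\sum_{x\in T}\Pi_xR_T$, we also get
\[
zg_T\geq1+\frac ln\varphi(\rho_{l-1})=1+\frac{l\,p_{l-1}'(z)}{n^2p_l(z)}=z\rho_l,
\]
which completes the induction.
\end{proof}

We turn to steering. A {\em positive steering functional} is a family of positive operators $Y^x_a$ on a Hilbert space $K$. Its {\em classical bound} is
\[
C(Y):=\max_j\Big\|\sum_xY^x_{j_x}\Big\|,
\]
and its value on a tuple $\bA$ and a unit vector $\psi\in H\otimes K$ is $\sum_{x,a}\langle(A^x_a\otimes Y^x_a)\psi,\psi\rangle$. The passage from incompatibility to steering below is the one used in \cite{GHDS,Des22}.

\begin{Cy}\label{Cy:steering}
Let $\bA$ be a $k$-tuple of measurements and $Y$ a positive steering functional.
\begin{enumerate}[(i)]
\item If $\psi$ has Schmidt rank at most $d$, then the value of $Y$ is at most $\frac{k}{\lambda_{k,d}}\,C(Y)$.
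\item If $k=3$ and there are $n\geq 2$ outcomes, then for every $\psi$ the value of $Y$ is at most $\frac{3}{\lambda_{3,n}}\,C(Y)$. This constant is best possible if there is a real Hadamard matrix of order $n$.
\end{enumerate}
\end{Cy}

\begin{proof}
If $G$ is optimal in Definition \ref{Dn:eta}, then
\[
\eta(\bA)\sum_{x,a}A^x_a\otimes Y^x_a\leq\sum_jG_j\otimes\sum_xY^x_{j_x}\leq C(Y).
\]
For (i), compress $\bA$ to a subspace $H_0$ of dimension at most $d$ with $\psi\in H_0\otimes K$, and use Theorem \ref{Tm:dim}. The inequality in (ii) follows from Theorem \ref{Tm:triples}. For its sharpness, take $\bA$ from Example \ref{Ex:Hadamard}, let $Y^x_a$ be the transpose of $A^x_a$, and let $\psi$ be the standard maximally entangled vector. The value of $Y$ is then $3$, while $C(Y)\leq\lambda_{3,n}$ by Proposition \ref{Pn:3UM}.
\end{proof}

By convexity, (i) extends to mixed states of Schmidt number at most $d$. We end by collecting the main results.

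\begin{Tm}
Let $\lambda_{k,n}$ be the largest root of $(1-\frac1n\frac{d}{dz})^kz^n$.
\begin{enumerate}[(i)]
\item For all $k$ and $d$, we have $\chid(k,d)\geq\lambda_{k,d}/k$.
\item For all $n\geq2$, we have $\chio(3,n)\geq\lambda_{3,n}/3$.
\item If a $3$-fold unbiased triple with $n\geq2$ outcomes exists, as it does when $n$ is the order of a real Hadamard matrix, then equality holds in (ii), and the most incompatible triples are exactly those with a $3$-fold unbiased direct summand.
\end{enumerate}
\end{Tm}

\end{document}
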